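\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{Local asymptotics of summary-free approximate Bayesian computation: shape, efficiency and calibration}
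\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Approximate Bayesian computation (ABC) is often run without summary statistics, by comparing the empirical distributions of the observed and simulated samples. Existing theory for such methods mostly describes where the posterior concentrates, leaving open its shape, efficiency and coverage. We answer these questions for regular parametric models and a class of discrepancies that includes the Kolmogorov, energy, maximum mean discrepancy, univariate Wasserstein and sliced Wasserstein distances. Treating acceptance as a selection event, we approximate the ABC posterior by one built from a Gaussian selection probability. The approximation holds down to acceptance rates smaller than any power of the sample size $n$, and has two main consequences. First, for tolerances $\varepsilon_n$ above this floor, the ABC posterior merges with the exact posterior in total variation if and only if $\sqrt n\,\varepsilon_n\to0$. Thus every discrepancy in the class is fully efficient, although the corresponding minimum distance estimators generally are not. Second, for any vanishing tolerance above the floor, equal-tailed credible intervals have at least their nominal asymptotic coverage.
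\end{abstract}

\section{Introduction}

Approximate Bayesian computation provides inference for models that can be simulated but whose likelihood cannot be evaluated. A parameter is drawn from the prior, a sample is generated from it, and the parameter is kept if that sample lies within a tolerance $\varepsilon$ of the data. Two ways of measuring closeness are in use. The older one compares a few summary statistics. The more recent one compares the two empirical distributions, through the maximum mean discrepancy \citep{park}, the Wasserstein distance \citep{bernton}, its sliced version \citep{nadjahi} or the energy distance \citep{nguyen20}, among others; see \cite{drovandi} for a comparison. The purpose of the second approach is to avoid the loss of information caused by summarizing.

For a fixed number of summaries, the large-sample theory is well developed. \cite{frazier18} and \cite{lia,lib} identify three limiting shapes, according to whether $\sqrt n\,\varepsilon$ tends to zero, to a constant or to infinity. In the first case the posterior is Gaussian, and retains the information in the summaries. Much less is known for discrepancies. \cite{jiang} and \cite{nguyen20} find the limit under a fixed tolerance, while \cite{bernton}, \cite{legramanti} and, in nonparametric problems, \cite{nguyen26} obtain concentration rates. Closest to our subject are \cite{frazier20}, who relates ABC to minimum distance estimation and obtains efficient point estimators for a particular norm, the Hellinger distance, and \cite{wang}, who study limiting shapes when a classifier estimates the Kullback--Leibler divergence. To our knowledge, it has remained open whether ABC with the standard discrepancies achieves its purpose. Does it recover the exact posterior at a tolerance that can be reached in practice? And can its credible intervals be trusted when it does not?

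We address these questions with an idea from selective inference. \cite{gry} showed that the probability of a selection event, as a function of the local parameter, behaves like a selection probability in a Gaussian location model. The Gaussian selection function is obtained by conditioning on the normalized score. The acceptance step of ABC is a selection event, and the ABC likelihood is its probability. In Section \ref{SEC: approx} we identify the corresponding Gaussian selection model. Their theorem requires selection probabilities bounded away from zero, which excludes the tolerances of most interest here. We remove this restriction for ABC by using the convexity of the acceptance region.

The limiting model involves balls of a Gaussian measure in infinite dimension, with a random centre. Its analysis, in Section \ref{SEC: post}, rests on log-concavity and symmetry, and is the same for every discrepancy. It gives a Bernstein--von Mises theorem with the full Fisher information, and shows that $\sqrt n\,\varepsilon\to0$ is the exact condition for it. Under a mild approximation condition on the score, keeping the best $k$ out of polynomially many simulations $N$ recovers the exact posterior if and only if $N/k$ grows faster than $n^{p/2}$, where $p$ is the dimension of the parameter. This is the order found by \cite{frazier18} for finitely many summaries. Finally, we prove that credible intervals are asymptotically conservative in all three tolerance regimes.

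\section{Framework}\label{SEC: framework}

An ABC procedure has two ingredients: a \textit{base model}, which generates both the data and the simulations, and an \textit{acceptance rule}. We consider well-specified models for independent and identically distributed (IID) observations, and acceptance rules based on integral probability metrics.

\subsection{Base model}

Let $\{P_\theta\colon\theta\in\Theta\}$ be distributions on a Borel set $\mathcal Y\subseteq\R^d$, with densities $q_\theta$ relative to a measure $\mu$, where $\Theta\subseteq\R^p$ is open. The data $Y^n=(Y_1,\ldots,Y_n)$ are IID from $P=P_{\theta_0}$, which is not finitely supported. The prior has a density $\pi$ that is continuous and positive at $\theta_0$. We write $Mf=\int f\dd M$, and assume differentiability in quadratic mean with a polynomial remainder.

\begin{itemize}
\item[\textbf{A1.}] There are $a\in(0,1/2]$ and a score $\ell\in L^2(P)^p$, with $I=P\ell\ell^\top$ nonsingular, such that
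\[
\left\Vert \sqrt{q_{\theta_0+t}}-\sqrt{q_{\theta_0}}-\tfrac12t^\top\ell\sqrt{q_{\theta_0}}\right\Vert_{L^2(\mu)}=O(\Vert t\Vert^{1+a})\quad\text{as }t\to0.
\]
\end{itemize}

This holds whenever $\theta\mapsto\sqrt{q_\theta}$ is twice differentiable in $L^2(\mu)$ and $I$ is nonsingular. The local parameter and the normalized score are
\[
h=\sqrt n\,I^{1/2}(\theta-\theta_0),\qquad \Delta_n=n^{-1/2}\sum_{i=1}^nI^{-1/2}\ell(Y_i),
\]
and $\theta_n(h)$ is the value of $\theta$ corresponding to $h$. In the classical Bernstein--von Mises theorem, the exact posterior of $h$ is approximated by $N(\Delta_n,\mathrm{Id})$, where $\mathrm{Id}$ is the identity matrix.

\subsection{Acceptance as selection}

Let $\F$ be a countable class of measurable functions, and put $\Vert M\Vert_\F=\sup_{f\in\F}|Mf|$. A simulated sample $X^n$ is accepted if $\Vert\PP_X-\PP_Y\Vert_\F\le\varepsilon$, where $\PP_X$ and $\PP_Y$ are the empirical distributions. In the terminology of selection models, the indicator of this event is the \textit{selection function}, and
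\[
\varphi_n(\theta;\varepsilon)=P_\theta^n\left\{\Vert\PP_X-\PP_Y\Vert_\F\le\varepsilon\mid Y^n\right\}
\]
is the \textit{selection probability}. The ABC posterior has density $\pi(\theta)\varphi_n(\theta;\varepsilon)/\alpha_n(\varepsilon)$, where
\[
\alpha_n(\varepsilon)=\int\pi(\theta)\varphi_n(\theta;\varepsilon)\dd\theta
\]
is the \textit{acceptance rate}. We denote the induced distribution of $h$ by $\Pi_{n,\varepsilon}$.

A class $\G$ with envelope $F\ge1$ is of \textit{VC type} if there are constants $A\geq e$ and $v\ge1$ with the following property. For every $\delta\in(0,1]$ and every probability measure $Q$ with $QF^2<\infty$, the class can be covered by $(A/\delta)^v$ balls of radius $\delta\Vert F\Vert_{L^2(Q)}$ in $L^2(Q)$. Let $\M$ be the set of signed measures $M$ with $M(\mathcal Y)=0$ and $\int F\dd|M|<\infty$. Our conditions on the discrepancy are as follows.

\begin{itemize}
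\item[\textbf{A2.}] There is a countable class $\G$ of VC type, whose envelope $F$ also bounds $\F$, such that $\Vert M\Vert_\F\le\Vert M\Vert_\G$ for all $M\in\M$. For some $B<\infty$, $P_\theta(F>t)\le B\exp(-t^a)$ for all $\theta\in\Theta$ and $t>0$.
\item[\textbf{A3.}] $\Vert M\Vert_\F>0$ for every nonzero $M\in\M$, and $\inf\{\Vert P_\theta-P\Vert_\F\colon\Vert\theta-\theta_0\Vert\ge r\}>0$ for every $r>0$.
\end{itemize}

The class $\F$ itself need not be of VC type. The first part of A3 says that the discrepancy is a metric, and the second is an identifiability condition. Note that the discrepancy is not assumed to bear any relation to the score.

\begin{example}\label{EX: normal}
As a running illustration, take $P_\theta=N(\theta,1)$, $\Theta=\R$, $\theta_0=0$ and the Kolmogorov distance. Conditions A1--A3 hold with $\F=\G$ the indicators of half-lines with rational endpoints, and $F=1$. Two samples at Kolmogorov distance $1/n$ can have arbitrarily different means. Acceptance therefore places no deterministic constraint on the sufficient statistic, and any efficiency of ABC has to come from the distribution of the accepted samples.
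\end{example}

\section{Asymptotic approximation of the acceptance probability}\label{SEC: approx}

In this section we connect $\varphi_n$ with a selection probability in the Gaussian model $N(h,\mathrm{Id})$. The tolerance is written throughout as $\varepsilon=c/\sqrt n$.

\subsection{Main result}

We begin by describing the Gaussian model.

\textbf{Notation}. Let $L^2_0(P)$ be the space of centred square-integrable functions. Put $(e_1,\ldots,e_p)^\top=I^{-1/2}\ell$, and extend these functions to an orthonormal basis $(e_k)$ of $L_0^2(P)$. For a real sequence $z$, define
\[
G_zf=\sum_kz_kP(e_kf),\qquad\Vert z\Vert_D=\Vert G_z\Vert_\F.
\]
Vectors in $\R^m$ are identified with sequences by appending zeros, and $z_{1:p}$ denotes the first $p$ entries of $z$. For $z\in\R^m$ we have $G_z\in\M$, so $\Vert\cdot\Vert_D$ is a norm on $\R^m$ by A3. The same condition shows that the centred elements of $\F$ span a dense subspace of $L_0^2(P)$: if $g\in L_0^2(P)$ is orthogonal to them, then $\Vert gP\Vert_\F=0$.

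If $\xi$ is a \textit{standard Gaussian sequence}, that is, one with IID $N(0,1)$ entries, then $G_\xi$ is the $P$-Brownian bridge. As $\G$ is of VC type, the It\^o--Nisio theorem shows that its series converges almost surely, uniformly on $\G$. Applying A2 to the partial sums shows that the series also converges uniformly on $\F$, and that the inequality in A2 extends to linear combinations of such processes and elements of $\M$. We write $\Vert\cdot\Vert_\TV$ for the total variation distance, and $\phi$ and $\Phi$ for the standard normal density and distribution function.

Let $\xi$ and $\xi'$ be independent standard Gaussian sequences, which represent the data and the simulation respectively. Define
\begin{equation}\label{EQ: phistar}
\varphi_c^*(h;\xi)=\Pr\left(\Vert\xi'+h-\xi\Vert_D\le c\mid\xi\right),\qquad\Lambda_c(\xi)=\int_{\R^p}\varphi_c^*(h;\xi)\dd h,
\end{equation}
and let $\Pi_c^*(\cdot\mid\xi)$ be the distribution with density $\varphi_c^*/\Lambda_c$. The first $p$ coordinates of $\xi'+h$ play the role of the normalized score of the simulated sample. Conditioning on them gives
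\begin{equation}\label{EQ: selection}
\varphi_c^*(h;\xi)=E\{p_c^*(Z;\xi)\mid\xi\},\quad Z\sim N(h,\mathrm{Id}),\qquad p_c^*(z;\xi)=\Pr\left(\Vert\xi'-\xi\Vert_D\le c\mid\xi,\ \xi'_{1:p}=z\right).
\end{equation}
This is a Gaussian selection probability in the sense of \cite{gry}, with the random selection function $p_c^*$.

\begin{theorem}\label{TH: approx}
Assume A1--A3. There is a $\gamma>0$ for which the following holds. For each $n$, a standard Gaussian sequence $\xi$ can be constructed jointly with $Y^n$ so that $\Delta_n-\xi_{1:p}\to0$ in probability and
\begin{equation}\label{EQ: main}
\sup_{n^{-\gamma}\le c\le n^\gamma}\ \frac1{\Lambda_c(\xi)}\int\left|\frac{\pi\{\theta_n(h)\}}{\pi(\theta_0)}\varphi_n\left\{\theta_n(h);\frac c{\sqrt n}\right\}-\varphi_c^*(h;\xi)\right|\dd h\to0
\end{equation}
in probability. In particular, uniformly over this range of $c$,
\begin{equation}\label{EQ: cons}
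\left\Vert\Pi_{n,c/\sqrt n}-\Pi_c^*(\cdot\mid\xi)\right\Vert_\TV=o_P(1),\qquad
\alpha_n\left(\frac c{\sqrt n}\right)=\frac{\pi(\theta_0)\Lambda_c(\xi)}{n^{p/2}\det(I)^{1/2}}\{1+o_P(1)\}.
\end{equation}
\end{theorem}

From here on, $\gamma$ is the constant in this theorem. The sequence $\xi$ depends on $n$, but its distribution does not. All proofs are in the Appendix.

The error in \eqref{EQ: main} is relative, and $\Lambda_c$ can be extremely small, so weak convergence of the empirical process does not suffice. The proof uses a coupling to trap the acceptance probability between Gaussian probabilities at two nearby radii. It then shows that these two probabilities have almost the same integral.

\subsection{Vanishing acceptance probabilities}

The last step relies on the following properties of $\Lambda_c$. The lower bound is a crude estimate for randomly centred small balls, a subject studied in depth by \cite{dereich}.

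\begin{lemma}\label{LEM: Lambda}
Assume A1--A3. There are constants $C$ and $\beta\geq1$ such that, almost surely:
\begin{itemize}
\item[(i)] $c\mapsto\Lambda_c(\xi)$ is positive, nondecreasing, continuous and log-concave on $(0,\infty)$, and tends to infinity as $c\to\infty$;
\item[(ii)] $\Lambda_c(\xi)\le Cc^p$ for all $c$, and $\Lambda_c(\xi)\ge\exp(-c^{-\beta})$ for all sufficiently small $c$;
\item[(iii)] $\Lambda_c(\xi)=O(c^k)$ as $c\to0$, for every $k$.
\end{itemize}
\end{lemma}

By part (iii) and \eqref{EQ: cons}, the acceptance rate at the smallest tolerance covered by Theorem \ref{TH: approx} satisfies
\begin{equation}\label{EQ: floor}
\alpha_n(n^{-1/2-\gamma})=O_P(n^{-k})\quad\text{for every }k.
\end{equation}
A rejection sampler using polynomially many simulations would thus, with probability tending to one, accept nothing at or below that tolerance.

\subsection{Examples of common discrepancies}

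Each discrepancy below is the norm of $M$ in a separable space, and so has the form $\Vert M\Vert_\F$ by duality. Each also satisfies the first part of A3. We verify A2. Constant factors can be absorbed into $\G$ and $F$, and dense countable sets of indices give the same suprema.

\begin{example}
\textbf{Kolmogorov and Cram\'er--von Mises distances}. These are the supremum of $|M(-\infty,t]|$ over $t\in\R^d$, and its $L^2$ norm under a fixed probability measure with full support. In both cases $\G$ consists of the indicators of lower orthants and $F=1$, so no tail condition is needed.
\end{example}

\begin{example}
\textbf{Wasserstein and energy distances}. For a unit vector $u$, put $m_u(t)=M\{y\colon u^\top y>t\}$. The $1$-Wasserstein distance between the projections on $u$ is $\int|m_u(t)|\dd t$. For $d=1$ this is the Wasserstein distance itself. Its average and its supremum over $u$ are the sliced and max-sliced distances. The square root of the energy distance is proportional to the $L^2$ norm of $m_u(t)$ in $(u,t)$. Since $|m_u(-t)|=|m_{-u}(t)|$ for almost every $t$, all of these are bounded by a multiple of $\Vert M\Vert_\G$ for
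\[
\G=\left\{y\mapsto(1+t^2)\ind(u^\top y>t)\colon\Vert u\Vert=1,\ t\ge0\right\}.
\]
This is a VC-subgraph class with envelope $1+\Vert y\Vert^2$, hence of VC type \citep[Theorem 2.6.7]{vw}. Thus A2 holds if the observations have stretched exponential tails, uniformly in $\theta$.
\end{example}

\begin{example}
\textbf{Maximum mean discrepancy}. For a translation-invariant kernel with finite spectral measure $\nu$ of full support, the discrepancy is the $L^2(\nu)$ norm of the Fourier transform of $M$. Suppose that $\int\Vert w\Vert^{2s}\dd\nu(w)<\infty$ for some $s\in(0,1]$, as for the Gaussian, Laplace and Mat\'ern kernels. Let $\G$ consist of the functions $(1+\Vert w\Vert)^{-s}\cos(w^\top y)$ and $(1+\Vert w\Vert)^{-s}\sin(w^\top y)$. They are $(1+\Vert y\Vert)$-Lipschitz in $w$, and are bounded by $\delta$ when $\Vert w\Vert\ge\delta^{-1/s}$. Hence $\G$ is of VC type with envelope $1+\Vert y\Vert$, and the same tail condition suffices.
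\end{example}

\section{Asymptotic posterior distributions}\label{SEC: post}

Theorem \ref{TH: approx} reduces the study of the ABC posterior to that of $\Pi_c^*$. By \eqref{EQ: selection}, $\Pi_c^*$ is the convolution of $N(0,\mathrm{Id})$ with the density $p_c^*/\Lambda_c$. For fixed $c$ it is therefore strictly more dispersed than the exact posterior, and its shape depends on the discrepancy. We first determine when this excess disappears, and then what it does to coverage.

\subsection{Asymptotic behavior of ABC posteriors}

As $c\to0$, ratios of the probabilities \eqref{EQ: phistar} are averages of a Gaussian likelihood ratio over shrinking balls. In finite dimension such averages converge by continuity. Here the likelihood ratio need not be continuous in $\Vert\cdot\Vert_D$, and the Lebesgue differentiation theorem can fail for Gaussian measures in infinite dimension \citep{preiss}. The classical Onsager--Machlup limit \citep[Chapter 4]{bogachev} does not apply either, because the centre $\xi$ lies outside the Cameron--Martin space.

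We obtain convergence from the fact that the barycentre of a Gaussian measure restricted to a ball is an odd Lipschitz function of the centre of the ball. To state the result, define the dual norm $\Vert f\Vert_*=\sup\{P(fg)\colon g\in L_0^2(P),\ \Vert gP\Vert_\F\le1\}$ and the modulus
\[
\omega(c)=\sup_{u\in\R^p,\ \Vert u\Vert=1}\ \inf_{f\in L_0^2(P)}\left\{\Vert u^\top I^{-1/2}\ell-f\Vert_{L^2(P)}+c\Vert f\Vert_*\right\}.
\]
Centred linear combinations of elements of $\F$ have finite dual norm and are dense. Hence $\omega(c)\to0$ as $c\to0$, for every square-integrable score.

\begin{proposition}\label{PROP: gauss}
Assume A1--A3. For all $c>0$ and $t>0$,
\[
\Pr\left\{\left\Vert\Pi_c^*(\cdot\mid\xi)-N(\xi_{1:p},\mathrm{Id})\right\Vert_\TV>2\sqrt p\,(1+t)\,\omega(c)\right\}\le2p\,e^{-t^2/2}.
\]
\end{proposition}

This is enough for deterministic tolerances. For tolerances chosen from the data, we use the additional condition
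\begin{equation}\label{EQ: log}
\omega(c)^2\log(1/c)\to0\quad\text{as }c\to0.
\end{equation}
It holds, for instance, if the score can be approximated in $L^2(P)$ at any polynomial rate by functions of growing dual norm. For the Wasserstein distance the dual norm is at most the Lipschitz constant, and for the univariate Kolmogorov distance it is at most the total variation.

\begin{theorem}\label{TH: bvm}
Assume A1--A3. Let $\varepsilon_n$ be tolerances, possibly depending on the data and on auxiliary randomness, with $\varepsilon_n\ge n^{-1/2-\gamma}$ with probability tending to one. Consider the statement
\begin{equation}\label{EQ: bvm}
\left\Vert\Pi_{n,\varepsilon_n}-N(\Delta_n,\mathrm{Id})\right\Vert_\TV\to0\quad\text{in probability}.
\end{equation}
\begin{itemize}
\item[(i)] If $\sqrt n\,\varepsilon_n\to0$ in probability, and either $\varepsilon_n$ is nonrandom or \eqref{EQ: log} holds, then \eqref{EQ: bvm} holds.
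\item[(ii)] If \eqref{EQ: bvm} holds, then $\sqrt n\,\varepsilon_n\to0$ in probability.
\end{itemize}
Moreover, \eqref{EQ: bvm} is equivalent to the convergence to zero, in probability, of the total variation distance between the ABC posterior and the exact posterior.
\end{theorem}

Under \eqref{EQ: bvm}, posterior medians are asymptotically efficient and credible intervals have exact asymptotic coverage. The discrepancy has disappeared from the limit. This is a marked difference from minimum distance estimation, where the asymptotic variance depends on the norm and generally exceeds $I^{-1}$. The reason is that, at small tolerances, the accepted simulations are weighted by their own sampling distribution, and this weighting prevails over the one built into the norm. For finitely many summaries, the same effect appears in \cite{lia} and \cite{frazier18}.

The remaining regime is that of large tolerances. As in \cite{frazier18}, the limit is uniform.

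\begin{proposition}\label{PROP: large}
Assume A1--A3, and let $\varepsilon_n\to0$ be nonrandom with $\sqrt n\,\varepsilon_n\to\infty$. Then the ABC posterior of $I^{1/2}(\theta-\theta_0)/\varepsilon_n$ converges in total variation, in probability, to the uniform distribution on $\{u\in\R^p\colon\Vert u\Vert_D\le1\}$.
\end{proposition}

\subsection{Choice of tolerance by simulation}

In applications the tolerance is rarely fixed in advance. One runs $N_n$ simulations from the prior and keeps the $k_n$ closest. Theorem \ref{TH: bvm} determines the budget that this requires.

\begin{corollary}\label{COR: knn}
Assume A1--A3 and \eqref{EQ: log}. Let $1\le k_n\le N_n$, with $N_n$ at most polynomial in $n$, and let $\varepsilon_n$ be the $k_n$-th smallest of $N_n$ simulated discrepancies. Then \eqref{EQ: bvm} holds if and only if $n^{p/2}k_n/N_n\to0$.
\end{corollary}

The factor $n^{p/2}$ is the cost of reaching an $n^{-1/2}$-neighborhood of $\theta_0$ from the prior. Beyond it, any diverging factor is enough, even though the objects being compared are infinite-dimensional. The corollary concerns the limit only. The bound on the error is governed by $\omega(c)$ and the cost by $1/\Lambda_c$, so convergence may be slow.

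\subsection{Normal model (ctd.)}

In Example \ref{EX: normal}, $e_1(y)=y$ and $P\{e_1\ind(y\le t)\}=-\phi(t)$. If $\mathbb B$ and $\mathbb B'$ are independent standard Brownian bridges, the limiting posterior density at tolerance $c/\sqrt n$ is proportional to
\[
\Pr\left[\sup_t\left|\mathbb B'\{\Phi(t)\}-\mathbb B\{\Phi(t)\}-h\phi(t)\right|\le c\ \middle|\ \mathbb B\right].
\]
Let $f$ be the score clipped at $\pm T$. Then $\Vert f\Vert_*\le2T$ and $\Vert e_1-f\Vert_{L^2(P)}\le e^{-T^2/4}$. Taking $T=2\{\log(1/c)\}^{1/2}$ gives $\omega(c)\le c+4c\{\log(1/c)\}^{1/2}$ for $c<1$, so \eqref{EQ: log} holds. With a polynomial budget satisfying $N_n/(k_n\sqrt n)\to\infty$, ABC with the Kolmogorov distance therefore recovers the posterior $N(\bar Y_n,1/n)$, without ever computing a sample mean.

\subsection{Frequentist calibration of ABC}

When $\sqrt n\,\varepsilon_n$ does not vanish, the ABC posterior is wider than the exact one. This alone says nothing about coverage, because its centre is also more variable, and its shape changes from one sample to the next. The next result shows that the extra width always compensates.

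\begin{theorem}\label{TH: cover}
Assume A1--A3, and let $\varepsilon_n\to0$ be nonrandom with $\varepsilon_n\ge n^{-1/2-\gamma}$. For every nonzero $\lambda\in\R^p$ and every $\alpha\in(0,1/2)$,
\[
\limsup_{n\to\infty}\ \Pr\left[\Pi_{n,\varepsilon_n}\{h\colon\lambda^\top h\le0\}\le\alpha\right]\le\alpha.
\]
\end{theorem}

The true parameter corresponds to $h=0$. Applying the theorem with $\lambda$ and $-\lambda$ shows that, for any linear function of $\theta$, one-sided $1-\alpha$ credible bounds and equal-tailed $1-2\alpha$ credible intervals have at least their nominal asymptotic coverage.

This may be compared with the selective posteriors of \cite{gry}. There the selection probability divides the likelihood, and one-sided selection causes undercoverage in one direction. Here the selection probability is the likelihood, and the selection region is convex and symmetric. Convexity makes the normal quantile of a posterior probability a $1$-Lipschitz function of $\xi$, by an argument related to the reverse isoperimetric inequality of \cite{bakry}. Symmetry makes that function odd, and the Gaussian isoperimetric inequality then controls both tails.

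\section{Discussion}

For the discrepancies considered here, the asymptotic theory of summary-free ABC has the same three regimes as the theory for summary statistics. The difference is that no information is lost in the small-tolerance regime. The choice of discrepancy affects how quickly the exact posterior is approached, but affects neither the limit nor the asymptotic validity of credible intervals.

Several cases are not covered. The unsliced Wasserstein distance in dimension $d\ge2$ does not converge at the rate $n^{-1/2}$ and fails A2. We do not treat misspecified models, dependent data or smooth acceptance kernels. Our results say nothing about tolerances below $n^{-1/2-\gamma}$, although by \eqref{EQ: floor} these are beyond the reach of rejection sampling with a polynomial budget. Finally, we do not know whether \eqref{EQ: log} is needed for data-dependent tolerances, or whether Theorem \ref{TH: cover} extends to them when $\sqrt n\,\varepsilon_n$ does not vanish.

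\appendix

\section{Appendix}

\subsection{Auxiliary results}

Throughout, $C$ denotes a constant that may change between occurrences and does not depend on $n$, $c$, $m$ or $\theta$. We use the following known results.

\begin{itemize}
\item[\textbf{(P)}] Marginals of log-concave functions on Euclidean space are log-concave \citep{prekopa}.
\item[\textbf{(C)}] A real random variable with density $\phi$ times a log-concave function has the law of $T(Z)$, where $Z\sim N(0,1)$ and $T$ is nondecreasing and $1$-Lipschitz \citep{caffarelli}.
\item[\textbf{(I)}] If $T\colon\R^m\to\R$ is odd and $L$-Lipschitz, and $y\sim N(0,\mathrm{Id})$, then $\Pr\{T(y)>tL\}\le\Phi(-t)$ for $t>0$. This is the Gaussian isoperimetric inequality, since zero is a median of $T(y)$ \citep[Chapter 1]{ledoux}.
\item[\textbf{(G)}] Let $\Hc$ be a countable class of VC type with envelope in $L^2(P)$ and $\sup_{f\in\Hc}Pf^2\le\sigma^2$. Then $E\Vert G_\xi\Vert_\Hc\le C\sigma\{\log(2+1/\sigma)\}^{1/2}$, and $\Vert G_\xi\Vert_\Hc$ exceeds its mean by more than $\sigma\sqrt{2s}$ with probability at most $e^{-s}$. These are the inequalities of Dudley and Borell \citep[Chapters 3 and 11]{ledoux}.
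\item[\textbf{(E)}] Let $\Hc$ be a countable class of VC type with constant envelope $U$ and second moments at most $\sigma^2\le U^2$, and let $\GG_n$ be the empirical process of an IID sample. With $L=\log(AU/\sigma)$, we have $E\Vert\GG_n\Vert_\Hc\le C(\sigma\sqrt L+UL/\sqrt n)$ \citep[Corollary 5.1]{cck}. Moreover, $\Vert\GG_n\Vert_\Hc\le2E\Vert\GG_n\Vert_\Hc+C(\sigma\sqrt s+Us/\sqrt n)$ with probability at least $1-e^{-s}$ \citep{bousquet}.
\item[\textbf{(Z)}] Let $S$ be a sum of independent centred vectors in $\R^N$, each of Euclidean norm at most $b$. For each $\delta>0$, $S$ can be coupled with a centred Gaussian vector $S'$ of the same covariance so that $\Pr(\Vert S-S'\Vert>\delta)\le CN^3\exp\{-\delta/(CN^3b)\}$, with $C$ universal. This is a weakened form of a theorem of \cite{zaitsev}; see also \cite{berthet}.
\end{itemize}

We write $\GG_n^X=\sqrt n(\PP_X-P_\theta)$ when $X^n\sim P_\theta^n$, and $\GG_n^Y=\sqrt n(\PP_Y-P)$. The next two lemmas are of a standard type. The second follows the discretization scheme used by \cite{berthet}, adapted to give smaller failure probabilities and to allow $\theta\ne\theta_0$.

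\begin{lemma}\label{LEM: dev}
Let $\Hc$ be a countable class of VC type, with second moments at most $\sigma^2$ and an envelope $H\geq1$ satisfying $\Pr(H>t)\le B\exp(-t^a)$. For $n\ge3$ and $s\ge\log n$,
\[
\Pr\left\{\Vert\GG_n\Vert_\Hc>C\left(\sigma s^{1/2}+n^{-1/2}s^{1+1/a}\right)\right\}\le Ce^{-s},
\]
where $C$ depends only on $A$, $v$, $a$ and $B$.
\end{lemma}

\begin{proof}
Put $U=(2s)^{1/a}$. Some observation has $H>U$ with probability at most $nBe^{-2s}\le Be^{-s}$. By the Cauchy--Schwarz inequality, $\sqrt n\,E\{H\ind(H>U)\}\le C\sqrt n\,e^{-s}\le Cn^{-1/2}$. It therefore suffices to bound the empirical process of the functions $f\ind(H\le U)$, which form a class of VC type with envelope $U$. We may assume $1/n\le\sigma\le U$. Then $\log(AU/\sigma)\le Cs$, and (E) gives the result.
\end{proof}

\begin{lemma}\label{LEM: couple}
Assume A1 and A2, and let $\eta>0$ be sufficiently small. For all large $n$ and all $\theta$ with $\Vert\theta-\theta_0\Vert\le n^{-1/4}$, a sample $X^n\sim P_\theta^n$ can be coupled with a standard Gaussian sequence $\xi$ so that
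\[
\Pr\left(\Vert\GG_n^X-G_\xi\Vert_\G>n^{-\eta}\right)\le\exp(-n^\eta).
\]
\end{lemma}

\begin{proof}
By A1, $\Vert P_\theta-P\Vert_\TV\le Cn^{-1/4}$. Take IID pairs $(X_i,X_i')$ with margins $P_\theta$ and $P$ and with $\Pr(X_i\ne X_i')\le Cn^{-1/4}$. Then $\GG_n^X-\GG_n^{X'}$ is the empirical process of the pairs, indexed by the functions $g(x)-g(x')$ with $g\in\G$. This class is of VC type. Its envelope $F(x)+F(x')$ satisfies the tail condition with exponent $a/2$ and a larger $B$. By the Cauchy--Schwarz inequality, its second moments are at most $Cn^{-1/8}$.

Next, let $\kappa=1/(8+14v)$, and choose a net of $\G$ in $L^2(P)$ with radius $n^{-\kappa}$ and size $N\le Cn^{\kappa v}$. For $g\in\G$, let $\bar g$ be a nearest net element multiplied by $\ind(F\le n^\kappa)$. The class $\{g-\bar g\}$ is of VC type with envelope $2F$, and for large $n$ its second moments are at most $4n^{-2\kappa}$.

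Apply (Z) to the vector of the at most $N$ distinct values $\GG_n^{X'}\bar g$, with $b=2n^\kappa(N/n)^{1/2}$ and $\delta=n^{-\kappa}$. This gives a Gaussian vector within $n^{-\kappa}$ of it, except with probability $CN^3\exp(-n^{1/4}/C)$. That vector has the law of $(G_\xi\bar g)$, so we may draw $\xi$ from its conditional distribution given these values. Now
\[
(\GG_n^X-G_\xi)g=(\GG_n^X-\GG_n^{X'})g+\GG_n^{X'}(g-\bar g)+(\GG_n^{X'}-G_\xi)\bar g-G_\xi(g-\bar g).
\]
Bound the first two terms by Lemma \ref{LEM: dev} and the last by (G), with $s=n^{2\eta}$. The supremum over $g$ is then at most
\[
C\left\{(n^{-1/16}+n^{-\kappa})n^\eta+n^{-1/2+2\eta(1+2/a)}\right\},
\]
except with probability $C\exp(-n^{2\eta})+CN^3\exp(-n^{1/4}/C)$. For small $\eta$ and large $n$, this proves the claim.
\end{proof}

\subsection{Proof of Lemma \ref{LEM: Lambda}}

\textbf{Part (ii).} Let $V(c)=\vol\{h\in\R^p\colon\Vert\xi'+h-\xi\Vert_D\le c\}$, so that $\Lambda_c=E\{V(c)\mid\xi\}$. The set in question has $\Vert\cdot\Vert_D$-diameter at most $2c$. Hence $V(c)\le Cc^p$, which gives the upper bound.

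For the lower bound, let $c<1/2$. Take a net of $\G$ in $L^2(P)$ with radius $c^3$ and size $N\le Cc^{-3v}$, and let $\tilde g$ be a net element nearest to $g$. By (G) and Markov's inequality, the event
\[
\sup_{g\in\G}|G_\xi(g-\tilde g)|\le c/4,\qquad\Vert G_\xi\Vert_\G\le1/c
\]
has probability at least $1-Cc$. Partition it into $J\le(4c^{-2}+2)^N$ cells, by locating each of the $N$ values $G_\xi\tilde g$ in a grid of mesh $c/2$. Two sequences in the same cell are within $c$ of each other in $\Vert\cdot\Vert_D$, by A2. Therefore $\varphi_c^*(0;\xi)$ is at least the probability of the cell containing $\xi$.

The cells of probability less than $c/J$ have total probability at most $c$. Thus $\varphi_c^*(0;\xi)\ge c/J$ with probability at least $1-Cc$. By the Borel--Cantelli lemma along $c=2^{-j}$ and monotonicity in $c$, almost surely $\varphi_c^*(0;\xi)\ge\exp(-c^{-3v-1})$ for all small $c$. Finally, $\varphi_c^*(h;\xi)\ge\varphi_{c/2}^*(0;\xi)$ whenever $\Vert h\Vert_D\le c/2$. Integrating over these $h$ gives the lower bound with $\beta=3v+2$.

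\textbf{Part (i).} Monotonicity is clear, and positivity follows from (ii). Also $\Lambda_c\to\infty$, because $\varphi_c^*(h;\xi)$ increases to one for each $h$.

For $m>p$, let $V^m$, $\varphi_c^m$, $\Lambda_c^m$ and $\Pi_c^m$ be defined as before, with $\xi$ and $\xi'$ truncated to their first $m$ entries. The set of $(c,h,z)\in\R\times\R^p\times\R^m$ such that $\Vert z+h-\xi_{1:m}\Vert_D\le c$ is convex. By (P), $\Lambda_c^m$ is log-concave in $c$.

Let $d_m=\Vert\xi-\xi_{1:m}\Vert_D+\Vert\xi'-\xi'_{1:m}\Vert_D$, which tends to zero almost surely. We have $V(c-d_m)\le V^m(c)\le V(c+d_m)$ and $V^m(c)\le Cc^p$. By bounded convergence, $\Lambda_c^m\to\Lambda_c$ at every continuity point of $\Lambda$. Thus $\log\Lambda$ is concave on a dense subset of $(0,\infty)$. Being monotone and finite, it is concave and continuous everywhere.

We record a consequence for later use. The symmetric difference of the sets defining $V(c)$ and $V^m(c)$ has volume at most $V(c+d_m)-V(c-d_m)$, and also at most $Cc^p$. By bounded convergence and continuity of $\Lambda$, it follows that $\int|\varphi_c^m-\varphi_c^*|\dd h\to0$. Hence
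\begin{equation}\label{EQ: trunc}
\Vert\Pi_c^m-\Pi_c^*\Vert_\TV\to0\quad\text{almost surely as }m\to\infty.
\end{equation}

\textbf{Part (iii).} Since $L_0^2(P)$ is infinite-dimensional, there are $f_1,\ldots,f_{2k}\in\F$ whose centred versions are linearly independent. The vector $(G_{\xi'}f_i)$ has a bounded density, so $\varphi_c^*(h;\xi)\le C_kc^{2k}$ for all $h$. For $c\le1$ we also have
\[
\varphi_c^*(h;\xi)\le\Pr(\Vert\xi'\Vert_D\ge\Vert h\Vert_D-\Vert\xi\Vert_D-1\mid\xi).
\]
By (G), the square root of the right side is integrable in $h$. Integrating the geometric mean of the two bounds proves (iii).

\subsection{Proof of Theorem \ref{TH: approx}}

We first expand the mean of the simulated empirical measure. Write $s_t=\sqrt{q_{\theta_0+t}}$, and let $r_t$ be the remainder in A1. For $g\in\G$,
\[
(P_{\theta_0+t}-P)g-t^\top P(\ell g)=\int g(s_t+s_0)r_t\dd\mu+\frac12\int g(s_t-s_0)\,t^\top\ell\,s_0\dd\mu.
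\]
All moments of $F$ are bounded uniformly in $\theta$, so the first term is $O(\Vert t\Vert^{1+a})$. The second is $O(\Vert t\Vert^{3/2})$, because
\[
\Vert F(s_t-s_0)\Vert^2_{L^2(\mu)}\le\Vert s_t-s_0\Vert_{L^2(\mu)}\Vert F^2(s_t-s_0)\Vert_{L^2(\mu)}\le C\Vert t\Vert.
\]
Therefore
\begin{equation}\label{EQ: mean}
\Vert P_{\theta_0+t}-P-G_{I^{1/2}t}\Vert_\G=O(\Vert t\Vert^{1+a}).
\end{equation}
Together with A2, A3 and the fact that $\Vert\cdot\Vert_D$ is a norm on $\R^p$, this gives
\begin{equation}\label{EQ: sep}
\Vert P_\theta-P\Vert_\F\ge C^{-1}\min(\Vert\theta-\theta_0\Vert,1)\quad\text{for all }\theta\in\Theta.
\end{equation}

Put $\rho=a/8$. Take $\eta<\rho$ small enough for Lemma \ref{LEM: couple} and such that $2\eta(1+1/a)\le1/2$. Choose $\gamma>0$ with $\gamma(1+\beta)<\eta$. Couple $Y^n$ with $\xi$ by Lemma \ref{LEM: couple}. By that lemma and Lemma \ref{LEM: Lambda}, the event
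\[
\Vert\GG_n^Y-G_\xi\Vert_\G\le n^{-\eta},\qquad\Vert G_\xi\Vert_\G\le n^\gamma,\qquad\Lambda_{n^{-\gamma}/2}(\xi)\ge\exp\{-(2n^\gamma)^\beta\}
\]
has probability tending to one. We work on this event, with $n$ large and $n^{-\gamma}\le c\le n^\gamma$, and abbreviate $\varphi_n(h)=\varphi_n\{\theta_n(h);c/\sqrt n\}$. Since $\gamma\beta<\eta$, any polynomial in $n$ times $\exp(-n^\eta)$ is $o(\Lambda_c)$, uniformly in $c$. We call such terms negligible.

\textbf{(A) The region $\Vert h\Vert>n^\rho$.} By \eqref{EQ: sep}, $\sqrt n\Vert P_{\theta_n(h)}-P\Vert_\F\ge n^\rho/C$. As $c$ and $\Vert\GG_n^Y\Vert_\F$ are $O(n^\gamma)$, acceptance requires $\Vert\GG_n^X\Vert_\G\ge n^\rho/C$. Lemma \ref{LEM: dev} with $s=n^{2\eta}$ shows that $\varphi_n(h)\le\exp(-n^\eta)$. Since $\int\pi\{\theta_n(h)\}\dd h=Cn^{p/2}$, the integral of $\pi\varphi_n$ over this region is negligible. Similarly, by (G),
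\[
\varphi_c^*(h;\xi)\le\Pr(\Vert\xi'\Vert_D\ge\Vert h\Vert/C)\le C\exp(-\Vert h\Vert^2/C),
\]
and the integral of this bound over the region is negligible too.

\textbf{(B) The region $\Vert h\Vert\le n^\rho$.} By \eqref{EQ: mean},
\[
\Vert\sqrt n(P_{\theta_n(h)}-P)-G_h\Vert_\G\le Cn^{-a/2+\rho(1+a)}\le n^{-\eta}.
\]
For each such $h$, couple $X^n\sim P^n_{\theta_n(h)}$ with $\xi'$ by Lemma \ref{LEM: couple}, independently of $(Y^n,\xi)$. We have
\[
\sqrt n(\PP_X-\PP_Y)=\GG_n^X+\sqrt n(P_{\theta_n(h)}-P)-\GG_n^Y.
\]
Thus $\sqrt n\Vert\PP_X-\PP_Y\Vert_\F$ is within $\delta=3n^{-\eta}$ of $\Vert\xi'+h-\xi\Vert_D$, except with conditional probability $\exp(-n^\eta)$. It follows that
\[
\varphi^*_{c-\delta}(h;\xi)-e^{-n^\eta}\le\varphi_n(h)\le\varphi^*_{c+\delta}(h;\xi)+e^{-n^\eta}.
\]
The same bounds hold for $\varphi_c^*$. The integral of $|\varphi_n-\varphi_c^*|$ over this region is therefore at most $\Lambda_{c+\delta}-\Lambda_{c-\delta}$, plus a negligible term. As $\delta\le c/4$, concavity of $\log\Lambda$ and Lemma \ref{LEM: Lambda}(ii) give
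\[
\log\frac{\Lambda_{c+\delta}}{\Lambda_{c-\delta}}\le\frac{2\delta}{c/2-\delta}\log\frac{\Lambda_{c-\delta}}{\Lambda_{c/2}}\le Cn^{\gamma-\eta}(\log n+n^{\gamma\beta})\to0.
\]
Hence $\Lambda_{c+\delta}-\Lambda_{c-\delta}=o(\Lambda_c)$, uniformly in $c$. Moreover, $\pi\{\theta_n(h)\}/\pi(\theta_0)\to1$ uniformly on this region.

Combining (A) and (B) proves \eqref{EQ: main}, and \eqref{EQ: cons} follows by normalization and a change of variables.

It remains to identify $\xi_{1:p}$. Fix $j\le p$ and $r>0$, and choose a finite linear combination $f$ of elements of $\F$ with $\Vert e_j-(f-Pf)\Vert_{L^2(P)}\le r$. The coupling gives $\GG_n^Yf-G_\xi f\to0$ in probability. Both $\GG_n^Ye_j-\GG_n^Yf$ and $\xi_j-G_\xi f$ have second moment at most $r^2$. Since $r$ is arbitrary and $\GG_n^Ye_j$ is the $j$-th entry of $\Delta_n$, we obtain $\Delta_n-\xi_{1:p}\to0$ in probability.

\subsection{Proof of Proposition \ref{PROP: gauss}}

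By \eqref{EQ: trunc} and Fatou's lemma, it suffices to prove the bound for $\Pi_c^m$, for every $m>p$. Write $\omega=\omega(c)$. Put $y=\xi_{1:m}$ and $K=\{w\in\R^m\colon\Vert w\Vert_D\le c\}$, which is a symmetric convex body. With $\phi_m$ the standard Gaussian density on $\R^m$,
\begin{equation}\label{EQ: chi}
\varphi_c^m(h)=\int_K\phi_m(y-h-w)\dd w=\phi_m(y-h)e^{\chi(y-h)},\qquad\chi(z)=\log\int_Ke^{z^\top w-\Vert w\Vert^2/2}\dd w.
\end{equation}
The gradient and Hessian of $\chi$ at $z$ are the mean and covariance of a random vector $W\in K$ with density proportional to $\exp(z^\top w-\Vert w\Vert^2/2)$. By (P), $\phi_me^\chi$ is log-concave, so
\begin{equation}\label{EQ: hess}
0\preceq\nabla^2\chi(z)=\Cov_z(W)\preceq\mathrm{Id}\quad\text{for all }z.
\end{equation}
As $K$ is symmetric, $\nabla\chi$ is odd. By \eqref{EQ: hess}, it is $1$-Lipschitz.

Take a unit vector $u\in\R^p$ and an $f\in L_0^2(P)$ with finite dual norm. Write $u=u'+u''$ in $\R^m$, where $u'_k=P(fe_k)$. The definition of the dual norm and Bessel's inequality give
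\begin{equation}\label{EQ: split}
|u'^\top w|\le c\Vert f\Vert_*\quad\text{for all }w\in K,\qquad\Vert u''\Vert\le\Vert u^\top I^{-1/2}\ell-f\Vert_{L^2(P)}.
\end{equation}
We draw two conclusions. First, by \eqref{EQ: hess}, the standard deviation of $u^\top W$ is at most $c\Vert f\Vert_*+\Vert u''\Vert$. Taking the infimum over $f$,
\begin{equation}\label{EQ: curv}
0\le u^\top\nabla^2\chi(z)u\le\omega^2\quad\text{for all }z\in\R^m.
\end{equation}

Second, let $y^\perp$ be $y$ with its first $p$ entries set to zero, and let $b\in\R^p$ consist of the first $p$ entries of $\nabla\chi(y^\perp)$. By \eqref{EQ: split},
\[
|u^\top b|\le c\Vert f\Vert_*+|u''^\top\nabla\chi(y^\perp)|.
\]
The function $y\mapsto u''^\top\nabla\chi(y^\perp)$ is odd and $\Vert u''\Vert$-Lipschitz. Applying (I) and taking the infimum over $f$, we obtain $\Pr\{|u^\top b|>(1+t)\omega\}\le2e^{-t^2/2}$. Letting $u$ range over the coordinate vectors shows that, with probability at least $1-2pe^{-t^2/2}$,
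\[
\Vert b\Vert\le s,\qquad\text{where }s=\sqrt p\,(1+t)\,\omega.
\]
It remains to show that the total variation distance is at most $2s$ on this event. We may assume $s\le1/2$.

Change variables to $x=y_{1:p}-h$. By \eqref{EQ: chi}, \eqref{EQ: curv} and Taylor's theorem, the density of $x$ under $\Pi_c^m$ is proportional to
\[
\exp\{-\Vert x\Vert^2/2+b^\top x+r(x)\},\qquad0\le r(x)\le\omega^2\Vert x\Vert^2/2.
\]
Let $R$ be the expectation of $e^{r(x)}$ under $N(b,\mathrm{Id})$. The density of $x$ is at least $1/R$ times that of $N(b,\mathrm{Id})$. The total variation distance between the two is therefore at most
\[
1-\frac1R\le\log R\le-\frac p2\log(1-\omega^2)+\frac{\omega^2\Vert b\Vert^2}{2(1-\omega^2)}\le p\omega^2+\omega^2\Vert b\Vert^2\le s^2+s^4.
\]
Also $\Vert N(b,\mathrm{Id})-N(0,\mathrm{Id})\Vert_\TV\le\Vert b\Vert/2\le s/2$. The sum of the two bounds is at most $2s$, as required.

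\subsection{Proof of Theorem \ref{TH: bvm}}

Write $T_c(\xi)=\Vert\Pi_c^*(\cdot\mid\xi)-N(\xi_{1:p},\mathrm{Id})\Vert_\TV$. By Theorem \ref{TH: approx},
\begin{equation}\label{EQ: T}
\left\Vert\Pi_{n,c/\sqrt n}-N(\Delta_n,\mathrm{Id})\right\Vert_\TV=T_c(\xi)+o_P(1)\quad\text{uniformly over }n^{-\gamma}\le c\le n^\gamma.
\end{equation}
Since $\varphi_c^*$ is nondecreasing in $c$, we also have
\begin{equation}\label{EQ: cont}
\Vert\Pi_c^*-\Pi_{c'}^*\Vert_\TV\le1-\Lambda_c/\Lambda_{c'}\le\log(\Lambda_{c'}/\Lambda_c)\quad\text{for }c\le c'.
\end{equation}

\textbf{Part (i).} For nonrandom tolerances, the claim follows from \eqref{EQ: T} and Proposition \ref{PROP: gauss}, because $\omega(c)\to0$. For random ones, it suffices to show that \eqref{EQ: log} implies $T_c(\xi)\to0$ almost surely as $c\to0$.

Put $c_j=j^{-1/(2\beta)}$ and apply Proposition \ref{PROP: gauss} with $t=2(\log j)^{1/2}$. The failure probabilities $2pj^{-2}$ are summable, and $(1+t)\omega(c_j)\to0$ by \eqref{EQ: log}. Hence $T_{c_j}\to0$ almost surely. For $c_{j+1}\le c\le c_j$, \eqref{EQ: cont} and Lemma \ref{LEM: Lambda} give, almost surely,
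\[
|T_c-T_{c_j}|\le\log\frac{\Lambda_{c_j}}{\Lambda_{c_{j+1}}}\le\frac{c_j-c_{j+1}}{c_{j+1}/2}\log\frac{\Lambda_{c_{j+1}}}{\Lambda_{c_{j+1}/2}}=O(j^{-1}j^{1/2})\to0.
\]

\textbf{Part (ii).} Fix $c_0>0$ and $r>0$. Choose a ball $S\subset\R^p$ such that, for all $n$, $N(\Delta_n,\mathrm{Id})$ gives it mass at least $1/2$ with probability at least $1-r$. By Lemma \ref{LEM: Lambda}(i), there is a $c_1>c_0$ such that $\Lambda_{c_1}(\xi)\ge8\vol(S)$ with probability at least $1-r$. Since $\varphi_n\le1$ and $\alpha_n$ is nondecreasing, \eqref{EQ: cons} gives
\[
\sup_{\varepsilon\ge c_1/\sqrt n}\Pi_{n,\varepsilon}(S)\le\{1+o_P(1)\}\vol(S)/\Lambda_{c_1}(\xi).
\]
Thus, outside an event of probability $2r+o(1)$, the distance in \eqref{EQ: bvm} is at least $1/4$ whenever $\sqrt n\,\varepsilon_n\ge c_1$.

By \eqref{EQ: selection}, $\Pi_c^*$ is the convolution of $N(0,\mathrm{Id})$ with a distribution that has a density. Comparing characteristic functions shows that $T_c>0$. By \eqref{EQ: cont}, $T_c$ is continuous in $c$. Its minimum over $[c_0,c_1]$ is therefore almost surely positive, with a law that does not depend on $n$. Choose $t\in(0,1/4)$ so that this minimum exceeds $2t$ with probability at least $1-r$.

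By \eqref{EQ: T}, outside an event of probability $3r+o(1)$, the distance in \eqref{EQ: bvm} exceeds $t$ whenever $\sqrt n\,\varepsilon_n\ge c_0$. If \eqref{EQ: bvm} holds, then $\limsup\Pr(\sqrt n\,\varepsilon_n\ge c_0)\le3r$. As $r$ and $c_0$ are arbitrary, (ii) follows.

\textbf{The exact posterior.} For $r>0$, consider the test that rejects $\theta_0$ when $\Vert\PP_Y-P\Vert_\F$ exceeds half the infimum in A3. By Lemma \ref{LEM: dev}, it is consistent uniformly over $\Vert\theta-\theta_0\Vert\ge r$. The existence of such tests, together with A1 and the condition on the prior, gives the Bernstein--von Mises theorem \citep[Theorem 10.1]{vaart}: the exact posterior of $h$ is within $o_P(1)$ of $N(\Delta_n,\mathrm{Id})$ in total variation. This proves the last assertion.

\subsection{Proof of Proposition \ref{PROP: large}}

Let $c_n=\sqrt n\,\varepsilon_n$ and $S=\{u\in\R^p\colon\Vert u\Vert_D\le1\}$. By passing to subsequences, we may treat the cases $c_n\le n^\gamma$ and $c_n>n^\gamma$ separately.

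In the first case, Theorem \ref{TH: approx} reduces the claim to the corresponding one for $\Pi_c^*$ as $c\to\infty$. Almost surely, $\varphi_c^*(cu;\xi)\to\ind(u\in S)$ for every $u$ off the boundary of $S$. Moreover, $c^{-p}\Lambda_c=E\{c^{-p}V(c)\mid\xi\}\to\vol(S)$ by bounded convergence. Scheff\'e's lemma completes this case.

In the second case, Lemma \ref{LEM: dev} gives an $\eta'>0$ such that, for large $n$ and every $\theta$, $\Vert\GG_n^X\Vert_\G\le n^{\gamma/2}$ except with probability $\exp(-n^{\eta'})$. The same holds for $\GG_n^Y$. With probability tending to one, $\varphi_n(\theta;\varepsilon_n)$ therefore lies, up to an error $\exp(-n^{\eta'})$, between the indicators of the two sets
\[
\left\{\theta\colon\Vert P_\theta-P\Vert_\F\le(1\pm2n^{-\gamma/2})\varepsilon_n\right\}.
\]
By \eqref{EQ: mean} and \eqref{EQ: sep}, after rescaling both sets are uniformly bounded and converge to $S$ in Lebesgue measure. Their prior probabilities are of order $\varepsilon_n^p\ge n^{-p/2}$, so the error is negligible. Continuity of $\pi$ at $\theta_0$ gives the result.

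\subsection{Proof of Corollary \ref{COR: knn}}

Given the data, the number of simulated discrepancies not exceeding $\varepsilon$ is binomial with mean $N_n\alpha_n(\varepsilon)$. By \eqref{EQ: floor}, $\varepsilon_n\ge n^{-1/2-\gamma}$ with probability tending to one, so Theorem \ref{TH: bvm} applies.

Suppose that $n^{p/2}k_n/N_n\to0$. For each fixed $c>0$, \eqref{EQ: cons} shows that $N_n\alpha_n(c/\sqrt n)/k_n\to\infty$ in probability. By Chebyshev's inequality, $\Pr(\varepsilon_n\le c/\sqrt n)\to1$. Hence $\sqrt n\,\varepsilon_n\to0$ in probability, and \eqref{EQ: bvm} holds.

Suppose instead that $n^{p/2}k_n/N_n$ is bounded away from zero along a subsequence. By \eqref{EQ: cons} and the bound $\Lambda_c\le Cc^p$, there is a $c>0$ such that $N_n\alpha_n(c/\sqrt n)\le k_n/2$ with probability tending to one along it. Markov's inequality gives $\Pr(\varepsilon_n\le c/\sqrt n)\le1/2+o(1)$, so \eqref{EQ: bvm} fails.

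\subsection{Proof of Theorem \ref{TH: cover}}

We first work in dimension $m$, with $y$ and $K$ as in \eqref{EQ: chi}. The distribution $\Pi_c^m$ is the law of $h$ when $(h,w)\in\R^p\times\R^m$ has density proportional to
\[
\exp(-\Vert y-h-w\Vert^2/2)\ind(w\in K).
\]
Let $H(y)\in(0,1)$ be the probability of the event $\mathcal E=\{\lambda^\top h\le0\}$ under this density. Symmetry of $K$ gives $H(-y)=1-H(y)$, so $\Phi^{-1}\circ H$ is odd.

The densities above form an exponential family in $y$, with sufficient statistic $x=h+w$. Hence, for a unit vector $u\in\R^m$,
\[
u^\top\nabla H(y)=\Cov_y(\ind_{\mathcal E},u^\top x).
\]
The density of $x$ is proportional to $\phi_m(x-y)\vol\{h\colon x-h\in K\}$, and the last factor is log-concave by (P). Applying (P) again, the density of $u^\top x$ is $\phi$ times a log-concave function. By (C), $u^\top x$ has the law of $T(Z)$, with $Z\sim N(0,1)$ and $T$ nondecreasing and $1$-Lipschitz.

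Among events of probability $H(y)$, the covariance with $u^\top x$ is largest for an upper level set of $u^\top x$. With $z=-\Phi^{-1}\{H(y)\}$, this gives
\[
u^\top\nabla H(y)\le\Cov\{\ind(Z>z),T(Z)\}\le\Cov\{\ind(Z>z),Z\}=\phi(z).
\]
The second inequality holds because $\ind(Z>z)$ and $Z-T(Z)$ are both nondecreasing in $Z$, and so have nonnegative covariance. As $u$ is arbitrary, $\Phi^{-1}\circ H$ is $1$-Lipschitz. By (I), $\Pr\{H(y)<\alpha\}\le\alpha$ for all $\alpha<1/2$. Letting $m\to\infty$ and using \eqref{EQ: trunc} and Fatou's lemma,
\begin{equation}\label{EQ: cover}
\Pr\left[\Pi_c^*\{\lambda^\top h\le0\mid\xi\}<\alpha\right]\le\alpha\quad\text{for all }c>0\text{ and }\alpha<1/2.
\end{equation}

To conclude, pass to subsequences. If $\sqrt n\,\varepsilon_n\le n^\gamma$, then Theorem \ref{TH: approx} and \eqref{EQ: cover} show that, for every $r\in(0,1/2-\alpha)$,
\[
\Pr\left[\Pi_{n,\varepsilon_n}\{\lambda^\top h\le0\}\le\alpha\right]\le\alpha+r+o(1).
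\]
If $\sqrt n\,\varepsilon_n>n^\gamma$, then Proposition \ref{PROP: large} shows that $\Pi_{n,\varepsilon_n}\{\lambda^\top h\le0\}\to1/2$ in probability, so the probability in the theorem tends to zero. This completes the proof.

\end{document}
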